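# The yrast line of a weakly interacting Bose gas beyond the single vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest levels of $N$ harmonically trapped bosons with a weak repulsive contact interaction at angular momentum $L=N+k$, beyond the range $L\le N$ in which the ground state is known exactly. For all $k$ up to a fixed fraction of $N$, with six exceptions, we prove a formula for the yrast energy with an error $O(k^3/N)$. The formula contains the minimum of an explicit quadratic polynomial over the integer solutions of $4n_5+5n_6=k$, where $n_m$ is the number of atoms with angular momentum $m$. For $k\ll N^{1/3}$ it gives the energy, which is of order $N^2$, with an absolute error that tends to zero. In this range we also obtain the yrast wavefunction and the fine structure of the lowest band. The exceptional values $k=1,2,3,6,7,11$ are treated to order $N$. As a corollary, the mean-field expansion proposed by Kavoulakis, Mottelson and Pethick is shown to give the global minimum at fixed angular momentum.

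## I. Introduction

When a trapped Bose gas is weakly interacting, its lowest energy at given angular momentum, the yrast energy, is found by diagonalizing the interaction in the lowest Landau level. For $L\le N$ this problem is solved. Much less has been established once the first vortex has reached the center of the cloud.

In Ref. [1] Bertsch and Papenbrock observed numerically that the yrast energy is linear in $L$ for $2\le L\le N$. Kavoulakis, Mottelson and Pethick [2] supported this with expansions at both ends of the interval. The exact eigenstates were derived in Refs. [3], and Hussein and Vorov [4] proved that they are the ground states. The corresponding mean-field inequality and its cases of equality are due to Schwinte [5]. The fine structure above the yrast line has been derived for $L\ll N$ [6].

For $L>N$, Ref. [2] identified the orbitals $m=5$ and $m=6$ as the carriers of the extra angular momentum. It obtained the slope $-5/64$ and a numerical quadratic coefficient from a formal mean-field expansion about the vortex. Nakajima and Ueda [7] later reported rotational bands above a line of that slope. Gérard, Germain and Thomann [8] determined the rotation frequencies for which the vortex is a local mean-field minimum, and Ref. [5] proved that it is a global minimum in part of that range. Finite-$N$ corrections to mean-field theory were studied in Refs. [9]. We know of no controlled calculation of the many-body levels just above $L=N$.

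The aim of this paper is to prove that, in units of the interaction energy of two atoms in the lowest orbital,

$$
E_0(N,N+k)=\frac{N(N-2)}4-\frac{5Nk}{64}+\min_{4n_5+5n_6=k}Q(n_5,n_6)+O\!\left(\frac{k^3}{N}\right),\tag{1}
$$

where the minimum is over nonnegative integers and

$$
Q=\frac{25}{148}n_5(n_5-1)+\frac{100}{803}n_5n_6+\frac{225}{896}n_6(n_6-1)-\frac3{11}n_5-\frac{45}{416}n_6 .\tag{2}
$$

The error is uniform for $k\le\varepsilon N$, where $\varepsilon>0$ is a fixed constant. No orbitals are discarded and no condensate is assumed.

Section II defines the model. In Sec. III we expand about the vortex and calculate $Q$, and in Sec. IV we bound everything that the expansion leaves out. Section V contains the results and Sec. VI the conclusions.

The tools come from the rigorous theory of Bose gases: the excitation Fock space and localization in particle number [10], the quantum de Finetti theorem [11], and cubic unitary transformations [12]. Expansions in $1/N$ of fixed low-lying levels are known for nondegenerate condensates [13]. Here the quadratic Hamiltonian has two zero modes, which may be macroscopically occupied.

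## II. The model

We use the model of Ref. [2]. The orbitals are $\phi_m=z^m/\sqrt{m!}$, with the Gaussian absorbed in the measure. They have annihilation operators $a_m$ and occupation numbers $n_m$. The excitation energy is $L\hbar\omega+v_0V$, where $v_0$ is the unit used in Eq. (1) and

$$
V=\sum_{i<j}\Pi^0_{ij}=\frac12\sum_{j+m=j'+m'}p_{jm}\,p_{j'm'}\,a_j^\dagger a_m^\dagger a_{j'}a_{m'},\qquad
p_{jm}^2=2^{-j-m}\binom{j+m}{j},\tag{3}
$$

with $p_{jm}>0$. Here $\Pi^r$ projects a pair on relative angular momentum $r$. We denote the eigenvalues of $V$ at given $N$ and $L$ by $E_0\le E_1\le\cdots$.

Let $Z=\sum_i\partial/\partial z_i$. The relative angular momenta of all pairs add up to $(NL-Z^\dagger Z)/2$, and for bosons each of them is even. This gives the decomposition of Ref. [4],

$$
V=\frac{N(N-1)}2-\frac{NL}4+\frac{Z^\dagger Z}4+\sum_{i<j}W_{ij},\qquad
W=\sum_{r=4,6,\dots}\left(\frac r2-1\right)\Pi^r\ge0 .\tag{4}
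$$

The last two terms annihilate the state $\prod_i(z_i-R)$, where $R=\sum_iz_i/N$. Hence $E_0(N,N)=N(N-2)/4$. For $L>N$ we use Eq. (4) only to locate the condensate.

Throughout, $k=L-N\ge0$, and $C$ denotes constants independent of $N$ and $k$. For Hermitian operators, $X=O(Y)$ means $-CY\le X\le CY$ as quadratic forms.

## III. Expansion about the vortex state

### A. Normal modes

Consider the Fock space of the orbitals $m\ne1$, with

$$
\mathcal N=\sum_{m\ne1}n_m,\qquad \Lambda=\sum_{m\ne1}(m-1)n_m ,
$$

and let $\mathcal F_k$ be the subspace $\Lambda=k$. Since $n_1=N-\mathcal N$, the states of our problem are the vectors of $\mathcal F_k$ with $\mathcal N\le N$. On them we define

$$
H=V-\frac{N(N-2)}4+\frac{5Nk}{64}.
$$

On the vectors with $\mathcal N>N$ we put $H=N\mathcal N+5Nk/64$. This adds only eigenvalues above $N^2$.

Sorting Eq. (3) by the number of indices equal to 1, we find

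$$
\begin{aligned}
V={}&\tfrac14(N-\mathcal N)(N-\mathcal N-1)+(N-\mathcal N)\sigma+V_+\\
&+\Big[\tfrac{\sqrt2}4a_0^\dagger a_2^\dagger\sqrt{(N-\mathcal N)(N-\mathcal N-1)}+\sqrt{N-\mathcal N}\,K+\text{h.c.}\Big].
\end{aligned}\tag{5}
$$

Here $\sigma=\sum_{m\ne1}(m+1)2^{-m}n_m$, and $V_+$ is the part of $V$ with no index 1. The operator $K$ is the sum of the terms $t_{n;jm}\,a_n^\dagger a_ja_m$ with $j\le m$, $j+m=n+1$ and no index 1, where

$$
t_{n;jm}=(2-\delta_{jm})\,p_{1n}\,p_{jm}.\tag{6}
$$

Expanding the square roots gives

$$
H=NH_2+N^{1/2}H_3+H_4+N^{-1/2}H_5+O\big((\mathcal N+1)^3/N\big),\tag{7}
$$

with

$$
\begin{aligned}
H_2&=\tfrac14+\sigma-\tfrac12\mathcal N+\tfrac{\sqrt2}4(a_0^\dagger a_2^\dagger+a_0a_2)+\tfrac5{64}\Lambda,\\
H_3&=K+K^\dagger,\qquad H_5=-\tfrac12(\mathcal NK+K^\dagger\mathcal N),\\
H_4&=\tfrac14\mathcal N(\mathcal N+1)-\mathcal N\sigma-\tfrac{\sqrt2}4\big[a_0^\dagger a_2^\dagger(\mathcal N+\tfrac12)+\text{h.c.}\big]+V_+ .
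\end{aligned}
$$

To check the remainder, note that $\Pi^0$ is bounded, so that $K$ and $V_+$ are of size $\mathcal N^{3/2}$ and $\mathcal N^2$. For $\mathcal N\le N/2$ the bound follows from Taylor's theorem. For larger $\mathcal N$ the term $5Nk/64$ cancels, and every other term is separately $O(\mathcal N^3/N)$.

We use the Bogoliubov transformation of Ref. [2],

$$
a_0=\sqrt2\,d-c^\dagger,\qquad a_2=\sqrt2\,c-d^\dagger .\tag{8}
$$

The quanta $c$ and $d$ carry $\Lambda=+1$ and $\Lambda=-1$, and

$$
H_2=\frac5{64}c^\dagger c+\frac{11}{64}d^\dagger d+\sum_{m\ge3}\epsilon_mn_m,\qquad
\epsilon_m=\frac{m+1}{2^m}-\frac12+\frac{5(m-1)}{64}.\tag{9}
$$

For $m=3,\dots,9$ the values of $64\epsilon_m$ are $10,\,3,\,0,\,0,\,2,\,\frac{21}4,\,\frac{37}4$, and they increase thereafter.

We call the modes 5 and 6 *soft* and all other modes in Eq. (9) *gapped*. Let $G$ be the number of gapped quanta, and put $M=1+G+n_5+n_6$. On $\mathcal F_k$,

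$$
G\le32H_2,\qquad |k-4n_5-5n_6|\le CH_2,\qquad M\le C(G+k+1).\tag{10}
$$

The second inequality holds because $\epsilon_m$ grows linearly with $m$. The third follows from $4(n_5+n_6)\le k+d^\dagger d$.

### B. Size of the anharmonic terms

By a *polynomial of degree $p$* we mean a finite sum of normal-ordered expressions with at most $p$ operators each, whose coefficient arrays are bounded operators between tensor powers of the one-particle space. The operators $H_3,H_4,H_5$ are polynomials of degrees $3,4,5$. They remain so after the substitution (8), which affects only two modes. We need three standard properties.

(a) A polynomial of degree $p$ changes $M$ by at most $p$. Its blocks acting on the eigenspace $M=n$ have norm at most $Cn^{p/2}$. The same holds with $\mathcal N+1$ in place of $M$. In particular, $M^j$ and $(\mathcal N+1)^j$ bound each other up to constants for $j=1,3$.

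(b) By Wick's theorem, the commutator of polynomials of degrees $p$ and $p'$ is a polynomial of degree $p+p'-2$.

(c) If every term of a polynomial $X$ of degree $p$ contains a gapped operator, then

$$
|\langle\psi|X|\psi\rangle|\le C\|G^{1/2}M^s\psi\|\,\|M^{(p-1)/2-s}\psi\|,\qquad s=0,\tfrac12 .\tag{11}
$$

If $X$ is Hermitian and every term contains both a gapped creation operator and a gapped annihilation operator, then $X=O(GM^{(p-2)/2})$. Both bounds follow by letting the gapped operators act directly on $\psi$ and applying the Cauchy–Schwarz inequality and (a) to the rest.

One arithmetical fact is essential. A monomial in the soft modes alone that conserves $\Lambda=4n_5+5n_6$ either conserves $n_5$ and $n_6$ separately or has degree at least nine. Therefore *every term of an odd, $\Lambda$-conserving polynomial of degree at most five contains a gapped operator*.

### C. Interaction between the $m=5$ and $m=6$ modes

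We normal order $H_3$ in the modes of Eq. (9) and write

$$
H_3=Y+Y^\dagger+H_3' .
$$

Here $Y$ collects the terms with no gapped annihilation operator. Each term of $H_3'$ contains both a gapped creation operator and a gapped annihilation operator.

Conservation of $\Lambda$ allows exactly ten monomials $Y_r$ in $Y$. Their coefficients follow from Eqs. (6) and (8) and are listed in Table I. Each satisfies $[H_2,Y_r]=\Delta_rY_r$ with $\Delta_r>0$. We write $\langle\cdot\rangle_0$ for the expectation value in the vacuum of the gapped modes; it is an operator on the soft modes.

**Table I.** The terms of $Y$ and their second-order energies.

| Monomial | Coefficient | $\Delta_r$ | $\langle Y_r^\dagger Y_r\rangle_0/\Delta_r$ |
|---|---|---|---|
| $a_9^\dagger a_5^2$ | $t_{9;55}=\frac{\sqrt{2520}}{1024}$ | $\frac{37}{256}$ | $\frac{315}{18944}n_5(n_5-1)$ |
| $a_{10}^\dagger a_5a_6$ | $t_{10;56}=\frac{\sqrt{5082}}{1024}$ | $\frac{219}{1024}$ | $\frac{847}{37376}n_5n_6$ |
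| $a_{11}^\dagger a_6^2$ | $t_{11;66}=\frac{\sqrt{693}}{1024}$ | $\frac{147}{512}$ | $\frac{33}{14336}n_6(n_6-1)$ |
| $c^\dagger a_5^\dagger a_6$ | $\sqrt2\,t_{6;25}-t_{5;06}=\frac{5\sqrt6}{64}$ | $\frac5{64}$ | $\frac{15}{32}(n_5+1)n_6$ |
| $d^\dagger a_6^\dagger a_5$ | $\sqrt2\,t_{5;06}-t_{6;25}=-\frac{3\sqrt3}{64}$ | $\frac{11}{64}$ | $\frac{27}{704}n_5(n_6+1)$ |
| $c^\dagger a_4^\dagger a_5$ | $\sqrt2\,t_{5;24}-t_{4;05}=\frac{\sqrt5}8$ | $\frac18$ | $\frac58n_5$ |
| $(a_3^\dagger)^2a_5$ | $t_{5;33}=\frac{\sqrt{30}}{32}$ | $\frac5{16}$ | $\frac3{16}n_5$ |
| $d^\dagger a_7^\dagger a_6$ | $\sqrt2\,t_{6;07}-t_{7;26}=-\frac{\sqrt{14}}{64}$ | $\frac{13}{64}$ | $\frac7{416}n_6$ |
| $a_3^\dagger a_4^\dagger a_6$ | $t_{6;34}=\frac{7\sqrt5}{64}$ | $\frac{13}{64}$ | $\frac{245}{832}n_6$ |
| $a_3^\dagger(d^\dagger)^2$ | $t_{3;22}-\sqrt2\,t_{2;03}=-\frac{\sqrt6}8$ | $\frac12$ | $\frac38$ |

In the gapped vacuum, $n_0=n_2=n$ with amplitude $(-1)^n2^{-(n+1)/2}$. Hence $\langle n\rangle_0=1$, $\langle n^2\rangle_0=3$ and $\langle a_0a_2\rangle_0=-\sqrt2$. With $y=n_5+n_6$, the four terms of $H_4$ have the expectation values

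$$
\begin{aligned}
&\tfrac14(y^2+5y)+\tfrac72,\\
&-(y+2)\left(\tfrac3{16}n_5+\tfrac7{64}n_6\right)-\tfrac74y-\tfrac{21}2,\\
&y+\tfrac92,\\
&\tfrac{63}{512}n_5(n_5-1)+\tfrac{231}{512}n_5n_6+\tfrac{231}{2048}n_6(n_6-1)+\tfrac{25}{64}n_5+\tfrac14n_6+\tfrac{23}8 .
\end{aligned}
$$

Their sum is

$$
\langle H_4\rangle_0=\tfrac{95}{512}n_5(n_5-1)+\tfrac{335}{512}n_5n_6+\tfrac{519}{2048}n_6(n_6-1)+\tfrac{37}{64}n_5+\tfrac{43}{64}n_6+\tfrac38 .
$$

Subtracting the last column of Table I, we obtain

$$
\langle H_4\rangle_0-\sum_r\frac{\langle Y_r^\dagger Y_r\rangle_0}{\Delta_r}=Q(n_5,n_6),\tag{12}
$$

with $Q$ given by Eq. (2). The constant terms cancel, as the exact value of $E_0(N,N)$ requires.

## IV. Beyond the formal expansion

Equation (12) is the result of second-order perturbation theory, and by itself it proves nothing. States far from the vortex might lie lower. Moreover, for $k\gg N^{1/2}$ the cubic terms exceed the level spacing of $NH_2$. We now deal with these two points.

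### A. Depletion of the vortex orbital

We first show that there are $\varepsilon>0$ and $N_0$ such that, for $N\ge N_0$ and $k\le\varepsilon N$,

$$
A:=H/N+C(k+1)\ge(\mathcal N+1)/C .\tag{13}
$$

Consider vectors with $\mathcal N\le\delta N$, where $\delta$ is small and $N\ge1/\delta$. Equation (7) and property (a) give $H/N\ge H_2-C\sqrt\delta\,(\mathcal N+1)$. By Eq. (10), $H_2\ge(\mathcal N+1)/C-C(k+1)$. We fix $\delta$ so small that Eq. (13) holds on these vectors.

Next consider vectors with $\delta N/2\le\mathcal N\le N$. The Appendix shows that $V\ge(\frac14+\eta)N^2$ on them for some $\eta>0$, provided $\varepsilon$ is small and $N$ is large. Thus $H\ge\eta N\mathcal N$. For $\mathcal N>N$ the bound holds by definition.

To join the regions, choose smooth functions $\chi_1,\chi_2$ of $\mathcal N/N$ with $\chi_1^2+\chi_2^2=1$, supported in $\mathcal N\le\delta N$ and $\mathcal N\ge\delta N/2$ respectively. Then

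$$
H=\sum_i\chi_iH\chi_i+\frac12\sum_i[\chi_i,[\chi_i,H]] .
$$

The terms of $H$ that change $\mathcal N$ do so by at most two and have norm $O(N^2)$. Each commutator gains a factor $C/N$, so the last sum is $O(1)$. This proves Eq. (13).

We also need a third moment. Write $\hat n=\mathcal N+1$ and work in the finite-dimensional subspace $\mathcal N\le N$ of $\mathcal F_k$. Equation (5) gives $[\hat n,[\hat n,A]]=O(\hat n)$. Therefore

$$
\frac{\langle\hat n^3\rangle}{C}\le\langle\hat nA\hat n\rangle\le\operatorname{Re}\langle\hat n^2A\rangle+C\langle\hat n\rangle
\le\langle\hat n^3\rangle^{1/2}\langle A\hat nA\rangle^{1/2}+C\langle\hat n\rangle .
$$

Using $\hat n\le CA$ in the last two terms, we get $\langle\hat n^3\rangle\le C\langle A^3+A\rangle$. Consequently

$$
\langle\psi|M^3|\psi\rangle\le C(k+1)^3\tag{14}
$$

for every unit vector $\psi$ in the spectral subspace $H\le N(k+1)$.

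### B. Removal of the cubic terms

Define

$$
S=-\sum_r\frac{Y_r-Y_r^\dagger}{\Delta_r},\qquad\text{so that}\qquad[H_2,S]=-Y-Y^\dagger .
$$

Let $f$ be a smooth real function that equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. Put

$$
F=f(M/N),\qquad T=FSF,\qquad U_s=e^{sT/\sqrt N},\qquad U=U_1 .
$$

On $\mathcal F_k$ the operator $T$ is anti-Hermitian and of finite rank, so $U_s$ is unitary.

Because of the cutoff, $N^{-1/2}[M^3,T]=O(M^3)$. Grönwall's inequality then gives

$$
U_s^\dagger M^3U_s\le CM^3,\qquad |s|\le1 .\tag{15}
$$

The cutoff does not affect the expansion. For a Hermitian polynomial $X$ of degree $p\le5$,

$$
[X,T]=F[X,S]F+[X,F]SF+FS[X,F].
$$

The blocks of $[X,F]$ at $M=n$ have norm at most $Cn^{p/2}/N$, and they vanish unless $N-p\le n\le2N+p$. Hence the blocks of $[X,T]-[X,S]$ vanish for $n<N/2$ and otherwise have norm at most $Cn^{(p+1)/2}$. Together with Eq. (15), this gives

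$$
\frac d{ds}\,U_s^\dagger N^{2-p/2}X\,U_s=U_s^\dagger N^{2-(p+1)/2}[X,S]\,U_s+O(M^3/N).\tag{16}
$$

Equation (16) also holds for $X=H_2$ and $p=2$, since $H_2$ commutes with $F$ and $[H_2,S]$ is a polynomial of degree three.

We apply Eq. (16) repeatedly to each term of Eq. (7). The process ends at degree six, where the term itself is $O(M^3/N)$. The result is

$$
U^\dagger HU=NH_2+N^{1/2}H_3'+H_4'+N^{-1/2}H_5'+O(M^3/N).\tag{17}
$$

Here $H_5'$ is an odd, $\Lambda$-conserving polynomial of degree five, and

$$
H_4'=H_4+\Big[H_3'+\tfrac12(Y+Y^\dagger),\,S\Big].
$$

The operator $H_3'$ annihilates the gapped vacuum. Therefore $\langle H_4'\rangle_0$ equals the left side of Eq. (12), and every normal-ordered term of $H_4'-Q$ contains a gapped operator. So does every term of $H_5'$, by Sec. III B.

For any $\delta>0$, property (c) now gives

$$
\begin{aligned}
N^{1/2}|\langle H_3'\rangle|&\le\delta N\langle G\rangle+C_\delta\langle GM\rangle,\\
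|\langle H_4'-Q\rangle|&\le\delta N\langle G\rangle+C_\delta\langle M^3\rangle/N,\\
N^{-1/2}|\langle H_5'\rangle|&\le C\langle GM\rangle+C\langle M^3\rangle/N .
\end{aligned}
$$

In the second and third lines we used Eq. (11) with $s=0$ and $s=\frac12$. Since $G\le M$, we also have $GM\le\delta'NG+M^3/(\delta'N)$ for any $\delta'>0$. Finally we use $G\le32H_2$ and rename $\delta$. For every $0<\delta<1$ we obtain

$$
D_--C_\delta\frac{M^3}N\ \le\ U^\dagger HU\ \le\ D_++C_\delta\frac{M^3}N,\qquad
D_\pm=(1\pm\delta)NH_2+Q(n_5,n_6).\tag{18}
$$

Both $D_+$ and $D_-$ are diagonal in the occupation numbers of the modes of Eq. (9).

## V. Results for $L>N$

### A. The lowest band

The equation $4n_5+5n_6=k$ has a solution in nonnegative integers unless $k\in\{1,2,3,6,7,11\}$. Suppose that $k\ge4$ and that a solution exists. Let $Q_0\le Q_1\le\cdots$ be the values of $Q$ on the solutions. They are the eigenvalues of $D_\pm$ on the states with $G=0$.

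The quadratic part of $Q$,

$$
q(x)=\tfrac{25}{148}x_5^2+\tfrac{100}{803}x_5x_6+\tfrac{225}{896}x_6^2,
$$

is positive definite. On the real line $4x_5+5x_6=1$ it attains its minimum $\kappa$ at $(\alpha_5,\alpha_6)$, where

$$
\alpha_5=\frac{184519}{1530756}\approx0.12054,\qquad
\alpha_6=\frac{39634}{382689}\approx0.10357,\qquad
\kappa=\frac{131821225}{19667153088}\approx0.0067026 .\tag{19}
$$

The real minimizer of $Q$ on the line $4x_5+5x_6=k$ is therefore $x^*=k(\alpha_5,\alpha_6)+O(1)$. For every $x$,

$$
Q(x)=Q(x^*)+\lambda\,(4x_5+5x_6-k)+q(x-x^*),\qquad|\lambda|\le Ck .\tag{20}
$$

Successive integer solutions differ by $(5,-4)$. Hence $Q_0=Q(x^*)+O(1)=\kappa k^2+O(k)$.

Take $\delta=\frac12$. On a basis state with $G\ge1$ we have $H_2\ge\frac1{32}$. Equations (10) and (20), with $x=(n_5,n_6)$, then give

$$
D_-\ge Q_0+\left(\tfrac N2-Ck\right)H_2+q(x-x^*)\ge Q_0+\tfrac N{128}+q(x-x^*),\tag{21}
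$$

after reducing $\varepsilon$ if necessary. Thus the values $Q_j\le Q_0+N/128$ are the lowest eigenvalues of $D_-$.

We now use the min–max principle twice. For an upper bound on the $j$th eigenvalue of $H$, take the image under $U$ of the span of the first $j+1$ states with $G=0$. On that span $M\le k+1$, so Eq. (18) gives the bound $Q_j+Ck^3/N$. For small $\varepsilon$ this is less than $N(k+1)$.

For a lower bound, take the image under $U^\dagger$ of the span of the first $j+1$ eigenvectors of $H$. There $\langle M^3\rangle\le Ck^3$ by Eqs. (14) and (15). Equation (18) then gives the bound $Q_j-Ck^3/N$. We have proved the main result.

> **Theorem.** There are constants $\varepsilon>0$, $N_0$ and $C$ with the following property. Let $N\ge N_0$, $4\le k\le\varepsilon N$ and $k\ne6,7,11$. For every $j$ with $Q_j\le Q_0+N/128$,
> $$\left|E_j(N,N+k)-\frac{N(N-2)}4+\frac{5Nk}{64}-Q_j\right|\le\frac{Ck^3}N .\tag{22}$$

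The case $j=0$ is Eq. (1). Since every $Q_j$ is $O(k^2)$, the theorem covers the entire band when $k\ll N^{1/2}$. For example,

$$
E_0(N,N+4)=\frac{N^2}4-\frac{13N}{16}-\frac3{11}+O(N^{-1}),\qquad
E_0(N,N+5)=\frac{N^2}4-\frac{57N}{64}-\frac{45}{416}+O(N^{-1}).
$$

The first band with two members occurs at $k=20$. Its states $(n_5,n_6)=(5,0)$ and $(0,4)$ have $Q=820/407$ and $Q=7515/2912$. Over the whole range of the theorem,

$$
E_0(N,N+k)=\frac{N(N-2)}4-\frac{5Nk}{64}+\kappa k^2+O\!\left(k+\frac{k^3}N\right).\tag{23}
$$

### B. The yrast state

Let $\psi$ be a normalized yrast state, and put $\varphi=U^\dagger\psi$. The preceding argument gives

$$
\langle\varphi|D_-|\varphi\rangle\le Q_0+Ck^3/N .\tag{24}
$$

By Eqs. (20) and (21), the mean of $q(x-x^*)$ in $\varphi$ is at most $C(1+k^3/N)$. For $m=5,6$ we have $[n_m,T]=O(M^{3/2})$. By Eqs. (14) and (15), the means of $n_m$ in $\psi$ and $\varphi$ then differ by $O(k^{3/2}N^{-1/2})$. Therefore

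$$
\langle\psi|n_m|\psi\rangle=\alpha_mk+O\big(1+k^{3/2}N^{-1/2}\big),\qquad m=5,6 .\tag{25}
$$

For $k=o(N^{1/3})$ we can identify the state itself, because the integer minimizer of $Q$ is unique. Indeed, by strict convexity two minimizers would be neighboring solutions. But $Q(n_5+5,n_6-4)-Q(n_5,n_6)$ equals $45/104$ plus a rational number whose denominator is prime to 13, so it cannot vanish.

All values of $Q$ have a common denominator. Hence $Q_1-Q_0$ is bounded below by a positive constant whenever the band has more than one member.

It follows from Eqs. (21) and (24) that the yrast level is nondegenerate for large $N$, and that $\varphi$ approaches the minimizing basis state up to a phase. On this basis state $U-1$ has norm $O(k^{3/2}N^{-1/2})$, which tends to zero. Thus $\psi$ is asymptotic in norm to the normalized vector proportional to

$$
(a_5^\dagger)^{n_5}(a_6^\dagger)^{n_6}\exp\!\big(-a_0^\dagger a_2^\dagger/\sqrt2\big)|0\rangle ,\tag{26}
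$$

where $(n_5,n_6)$ minimizes $Q$ and all remaining atoms occupy the orbital $m=1$.

### C. The exceptional values of $L-N$

For fixed $k$ we apply the same min–max argument to Eq. (18), letting first $N\to\infty$ and then $\delta\to0$. The polynomial $Q$ is bounded below and is independent of $N$. So the eigenvalues of $H/N$ converge to those of $H_2$ on $\mathcal F_k$, as long as the latter are below $k+1$. Reading the minima from Eq. (9), we find

$$
E_0(N,N+k)=\frac{N(N-2)}4-\frac{(5k-e_k)N}{64}+o(N),\tag{27}
$$

with the following values.

| $k$ | 1 | 2 | 3 | 6 | 7 | 11 |
|---|---|---|---|---|---|---|
| $e_k$ | 5 | 10 | 3 | 2 | 3 | 2 |
| Quanta | $c^\dagger$ | $(c^\dagger)^2$ or $a_3^\dagger$ | $a_4^\dagger$ | $a_7^\dagger$ | $a_4^\dagger a_5^\dagger$ | $a_6^\dagger a_7^\dagger$ |

For $k=1$ the lowest eigenvalue of $H_2$ is simple and isolated. Also, $Z^\dagger\prod_i(z_i-R)$ is an exact eigenstate with $H=5N/64$. It must therefore be the yrast state, and $E_0(N,N+1)=N(N-2)/4$ exactly for all sufficiently large $N$.

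### D. The mean-field limit

Let $\nu=z\,\partial/\partial z$. Define $e(l)$ as the infimum of $\frac12\langle u\otimes u|\Pi^0|u\otimes u\rangle$ over normalized orbitals $u$ with $\langle u|\nu|u\rangle=l$. We show that, for $0<l-1<\varepsilon$,

$$
e(l)=\frac14-\frac5{64}(l-1)+\kappa(l-1)^2+O\big((l-1)^3\big).\tag{28}
$$

In the state $u^{\otimes N}$, the ratio $L/N$ tends to $l$ in probability. Since $V$ is nonnegative and conserves $L$, Eq. (23) gives the lower bound.

For the upper bound, take yrast states with $L=\lfloor lN\rfloor$ and their de Finetti measure $\mu$, as in the Appendix. The $\mu$-average of the mean-field energy equals the limit of $E_0/N^2$ along the chosen subsequence. For $g=\min(\nu,b)$ with $b>0$, Maclaurin's inequality gives

$$
\int\langle u|g|u\rangle^p\,d\mu=\lim\langle g_1\cdots g_p\rangle\le l^p .
$$

Letting $p\to\infty$ and then $b\to\infty$ shows that $\langle u|\nu|u\rangle\le l$ almost surely. A magnetic translation of such an orbital raises its angular momentum to $l$ without changing its energy. Equation (23) now gives the upper bound.

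The constants in Eq. (19) agree with the values $0.1205$, $0.1036$ and $6.7\times10^{-3}$ obtained formally in Ref. [2].

## VI. Summary and conclusions

We have continued the yrast line past the single vortex, into the range $N<L\le(1+\varepsilon)N$. For $k=L-N\ll N^{1/3}$, apart from six values, the yrast energy and the lowest band are determined with an absolute error that tends to zero. In that range the yrast state contains definite numbers of $m=5$ and $m=6$ atoms, which are found by minimizing Eq. (2) over integers.

The terms of $Q$ that distinguish these states include quantum corrections that mean-field theory does not contain. For $1\ll k\ll N$ the occupations and the curvature of the line approach their mean-field values. The expansion of Ref. [2] is thereby shown to describe the global minimum at fixed angular momentum.

The constant $\varepsilon$ comes from a compactness argument, and we have no numerical estimate for it. The results do not reach the two-vortex states near $L=2N$. They concern fixed angular momentum, and they do not decide which states are lowest at fixed rotation frequency. As in Ref. [2], the interaction is treated within the lowest Landau level.

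## Appendix: Condensation in the vortex orbital

We show that if $N\to\infty$, $L/N\to1$ and $\limsup\langle V\rangle/N^2\le\frac14$, then $\langle\mathcal N\rangle/N\to0$. The bound used in Sec. IV A follows by contradiction.

The quantum de Finetti theorem [11] states the following. Suppose that the one-particle density matrices of a sequence of bosonic states with $N\to\infty$ are relatively compact in trace norm. Then, along a subsequence and for every $p$, the $p$-particle density matrices converge in trace norm to $\int|u^{\otimes p}\rangle\langle u^{\otimes p}|\,d\mu(u)$, where $\mu$ is a probability measure on normalized orbitals. Compactness holds here because the mean of $\nu$ is $L/N$, which is bounded.

Equation (4) and the hypothesis give $\langle W_{12}\rangle\to0$. By Fatou's lemma and the boundedness of $\Pi^0$,

$$
W(u\otimes u)=0\ \text{ almost surely},\qquad
\int\langle u|\nu|u\rangle\,d\mu\le1,\qquad
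\int\langle u\otimes u|\Pi^0|u\otimes u\rangle\,d\mu\le\frac12 .\tag{A1}
$$

The solutions of the first condition were classified in Ref. [5]; we include a short argument. The condition says that $u(z+x)u(z-x)$ is a polynomial of degree at most two in $x$. Each zero of the entire function $u$ produces two zeros in $x$, counted with multiplicity. Hence $u$ has at most one zero, and $u=(\beta_0+\beta_1z)e^{h(z)}$ with $h$ entire.

The function $e^{h(z+x)+h(z-x)}$ is then rational in $x$ and has no zeros or poles. It is therefore independent of $x$, which gives $h''=0$. Thus $u$ is a magnetic translate,

$$
u(z)=e^{wz-|w|^2/2}\,v(z-\bar w),\qquad v=\gamma_0\phi_0+\gamma_1\phi_1,\qquad|\gamma_0|^2+|\gamma_1|^2=1 .
$$

Translations commute with $\Pi^0$, so

$$
\langle u\otimes u|\Pi^0|u\otimes u\rangle=1-\tfrac12|\gamma_1|^4\ge\tfrac12 .
$$

The last condition in Eq. (A1) forces $|\gamma_1|=1$ almost surely. Then $\langle u|\nu|u\rangle=1+|w|^2$, and the second condition forces $w=0$. Hence $u=\phi_1$ up to a phase, and $\langle n_1\rangle/N\to1$. Since this applies to every subsequence, the claim follows.
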